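\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vlow}{\underline{v}}

\title{\textsc{Anti-Folk Theorems for Social Learning in Large Populations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ long-lived players who receive private signals about a fixed state, act repeatedly, and learn from one another's actions. Let $H=1/(1-\delta)$ be their horizon. We first show that if actions are publicly recorded with any fixed amount of noise, then play in every Nash equilibrium is asymptotically myopic when $H=o(\log N)$. If myopic play is informative and $H=o(\log N/\log\log N)$, every player's payoff is within $e^{-\Omega(N)}$ of the first best. Next, for two states and two actions, we give an explicit lower bound on the average equilibrium payoff of a large, patient population. It holds with or without noise and depends only on the two most extreme signals. With unbounded signals it implies that all equilibria are asymptotically efficient, whatever the relative sizes of $N$ and $H$. With finitely many signals it is attained in the limit once $H$ is large compared to $\log N$.

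Luo and Wolitzky (2026) recently proved a folk theorem for social learning with binary signals that holds uniformly in the number of players. Our results show that this uniformity does not survive noise. They locate the horizon at which inefficiency returns, up to a factor of $\log\log N$, and determine how large that inefficiency can be.
\end{abstract}

\section{Introduction}

In a game of social learning, each player tries to match her action to an unknown state, and other players matter to her only as a source of information. When such a game has many players, one expects it to end well. If everyone acts on her own signal just once, the distribution of actions reveals the state. But forward-looking players need not act on their signals. A player may conform today because she expects others to withhold information tomorrow if she does not. Mossel, Sly and Tamuz (2015) used such threats to block learning on a special network, and the survey of Bikhchandani, Hirshleifer, Tamuz and Welch (2024) lists these strategic incentives among the largely unexplored parts of the subject. Luo and Wolitzky (2026) have now shown that they are very powerful. With binary states, actions and signals, a folk theorem holds, and it holds uniformly in the number of players. So a large population does not by itself guarantee that information is used.

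This leaves a basic question: when \emph{can} we guarantee that every equilibrium of a large population aggregates information promptly? We give two answers, and show that both are close to the best possible.

The first answer is noise. Suppose that each action is recorded incorrectly with some small, fixed probability. We show that players must then behave almost myopically, unless their horizon $H=1/(1-\delta)$ is at least of order $\log N$ (Theorem~\ref{thm:myopic}). For slightly shorter horizons, the state is revealed after one period, and every equilibrium attains the first best up to an exponentially small error (Theorem~\ref{thm:efficient}). These results allow any finite numbers of states, actions and signals.

The second answer is the presence of strong signals, however rare. With two states and two actions, we show that the average payoff of a large, patient population cannot fall appreciably below a number $\vlow$ determined by the most extreme private beliefs (Theorem~\ref{thm:floor}). This needs no noise and no relation between $N$ and $H$. If signals are unbounded, $\vlow$ is the full-information payoff.

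Finally, for noisy monitoring and finitely many signals, we construct equilibria with payoffs arbitrarily close to $\vlow$ when $H$ is a large multiple of $\log N$ (Theorem~\ref{thm:bad}). Hence the threshold in Theorem~\ref{thm:myopic} has the right order, and the value in Theorem~\ref{thm:floor} is exact. For efficiency, a factor of $\log\log N$ separates our positive and negative results, and we do not close this gap.

\subsection{Related Work}

Bayesian learning from repeated actions was studied by Gale and Kariv (2003) for myopic players, and by Rosenberg, Solan and Vieille (2009) and Mossel, Sly and Tamuz (2015) for forward-looking ones. Smith and S{\o}rensen (2000) identified the role of unbounded signals in sequential models. Mossel, Mueller-Frank, Sly and Tamuz (2020) showed, for a broad class of games with infinitely many agents, that with unbounded signals any herd must be correct. These results concern limit behavior. They do not control discounted payoffs, since a patient population may delay for a time comparable to its horizon. Huang, Strack and Tamuz (2024) bound the speed of learning in a different model, in which new signals arrive every period.

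The closest work is that of Luo and Wolitzky (2026). Besides their folk theorem for the binary game, they treat monotone games with many states, actions and signals. There they construct bad equilibria for all population sizes when signals are binary or myopic play is non-revealing. Our Theorem~\ref{thm:floor} shows that richer signals impose a real constraint.

Anti-folk theorems for large repeated games go back to Green (1980) and Sabourian (1990). We use two techniques from this literature. One is the orthogonality argument by which few players can be pivotal for a common outcome, due to Fudenberg, Levine and Pesendorfer (1998) and Al-Najjar and Smorodinsky (2000, 2001). The other is to control a deviation through a bound on the likelihood ratio of the public signals, as Pai, Roth and Ullman (2014) do. Their bound on regret is small only when the whole public signal is insensitive to one player's action. That fails here, because each player has her own public record. Sugaya and Wolitzky (2026) treat such player-level noise in games of complete information. They show that cooperation fails when per-capita information is small relative to $1-\delta$, and under much weaker conditions if incentives are required to be collective. In our setting per-capita information is a constant, and we do not restrict the equilibria.

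Our construction uses self-generation (Abreu, Pearce and Stacchetti, 1990) and enforcement along tangent hyperplanes (Fudenberg, Levine and Maskin, 1994). The dependence on $\log N$ comes from using a hyperbolic cosine potential, a standard device in discrepancy theory and online learning.

\section{Preliminaries}\label{sec:prelim}

\paragraph{The Learning Problem}
A state $\theta$ is drawn once from a full-support prior $\pi$ on a finite set $\Theta$. Each of $N$ players privately observes a signal $s_i\in S$. Given $\theta$, the signals are independent with distribution $f(\cdot|\theta)$. Unless we say otherwise, $S$ is finite and $f_0=\min_{s,\theta}f(s|\theta)>0$.

In each period $t=0,1,2,\ldots$, player $i$ chooses $a_{it}$ from a finite set $A$. Her payoff is $(1-\delta)\sum_t\delta^t u(a_{it},\theta)$, where $u$ takes values in $[0,1]$ and $\delta\in[0,1)$. Payoffs are not observed. We write $H=1/(1-\delta)$. Constants may depend on any primitive other than $N$ and $\delta$.

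\paragraph{Monitoring}
Each action produces a public \emph{record} $y_{it}$ in a finite set $Y$. Given the actions, records are drawn independently from $M(\cdot|a_{it})$.

\begin{definition}
For $\epsilon\in(0,1/2]$, monitoring is \emph{$\epsilon$-noisy} if $M(y|a)\geq\epsilon$ for all $y$ and $a$.
\end{definition}

\begin{remark}
This covers perfectly observed play with trembles. Let $y$ be the action actually taken when $a$ is intended, and replace $u(a,\theta)$ by $\sum_y M(y|a)u(y,\theta)$.
\end{remark}

\paragraph{Histories and Strategies}
The public history $h_t$ consists of all records from periods before $t$. A strategy $\sigma_i$ maps $s_i$, $h_t$ and $i$'s own past actions to a mixed action. We allow a public randomization at the end of each period. The estimates in Section~\ref{sec:anti} hold for each realization of these draws, so we suppress them there.

Let $L_j(s;h_t)$ be the likelihood of player $j$'s records when her signal is $s$:
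\[
L_j(s;h_t)=\sum_{a_0,\ldots,a_{t-1}}\ \prod_{k<t}\sigma_j(a_k|s,h_k,a_0,\ldots,a_{k-1})\,M(y_{jk}|a_k).
\]
The joint distribution then factors as
\begin{equation}\label{eq:factor}
\Pp(\theta,s_1,\ldots,s_N,h_t)=\pi(\theta)\prod_j f(s_j|\theta)L_j(s_j;h_t).
\end{equation}
The same factorization holds before summing over actions. So, given $\theta$ and $h_t$, the private information of different players is independent. With $\ell_j(\theta;h_t)=\sum_s f(s|\theta)L_j(s;h_t)$, the \emph{public belief} is $\mu_t(\theta)\propto\pi(\theta)\prod_j\ell_j(\theta;h_t)$.

\paragraph{Solution Concept and Benchmarks}
Equilibrium always means Nash equilibrium, so our bounds also apply to any refinement. Let $\bar u_{it}$ be the expected flow payoff of a myopic best response to player $i$'s information in period $t$. Her \emph{regret} in that period is $r_{it}=\bar u_{it}-\E\,u(a_{it},\theta)\geq0$. The \emph{average regret} of a profile is
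\[
R=\frac1N\sum_i(1-\delta)\sum_t\delta^t r_{it}.
\]
Let $u^\circ$ be the flow payoff from acting optimally on one's own signal, and let $u^*=\E\max_a u(a,\theta)$. No player can get more than the \emph{first best}, $v^*=(1-\delta)u^\circ+\delta u^*$.

\begin{definition}
\emph{Myopic play is revealing} if each signal $s$ has a unique optimal action $a^\circ(s)$, and the distributions $Q_\theta(y)=\sum_s f(s|\theta)M(y|a^\circ(s))$ are distinct for distinct $\theta$.
\end{definition}

\paragraph{The Binary Game}
In the \emph{binary game}, $\Theta=A=Y=\{-1,+1\}$, the prior is uniform, and $u(a,\theta)=\one\{a=\theta\}$. A record differs from the action with probability $\epsilon\in[0,1/2)$. Signals need not be binary, or even finite in number. We identify a signal with $z=\E[\theta|s]$ and assume that $|z|<1$. The distribution $F$ of $z$ has mean zero and is not a point mass. Given $\theta$, the distribution of $z$ is $(1+\theta z)F(dz)$.

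Let $[-\alpha,\beta]$ be the smallest closed interval containing the support of $F$. Signals are \emph{unbounded} if $\alpha=\beta=1$. Define
\[
\vlow=\frac12+\frac{\alpha\beta}{\alpha+\beta}.
\]
If $F$ has finite support not containing $0$, then myopic play is revealing.

\section{Large Populations Yield Anti-Folk Theorems}\label{sec:anti}

\subsection{Noisy Monitoring}

\subsubsection{Myopic Play}
A player can be told to take bad actions as a punishment, but she can refuse. The only thing that others can take from her is information, and information is public. So we consider a deviation in which she ignores all instructions and acts as an outside observer with her signal would. Two facts are needed. This rule should be almost as good as using all of her information, and following it should barely change what the public learns. The second fact holds for about $\log N$ periods, because for that long any record she produces could also have been produced by noise.

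\begin{theorem}\label{thm:myopic}
Suppose monitoring is $\epsilon$-noisy, and let $c=1/(2\log(1/\epsilon))$. There is a constant $K$ such that, for all $N$ and $\delta$, every equilibrium satisfies
\[
R\leq K N^{-1/4}+N^{-c/H}.
\]
\end{theorem}

Fix an equilibrium $\sigma$. Define the \emph{outsider's rule} by
\[
b(h_t,s)\in\arg\max_a\sum_\theta\mu_t(\theta)f(s|\theta)u(a,\theta),
\]
and let $\phi(\theta,h_t,s)=u(b(h_t,s),\theta)$. The rule is the same for all players. It is not exactly myopic, since it counts a player's signal a second time through her record. The first lemma shows that this rarely matters.

\begin{lemma}\label{lem:outsider}
For every $t$,
\[
\frac1N\sum_i\bigl(\bar u_{it}-\E\,\phi(\theta,h_t,s_i)\bigr)\leq\frac{|\Theta|^2}{f_0^3}\sqrt{\frac{t}{\epsilon N}}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:factor}, player $i$'s posterior is $\nu_i(\theta)\propto\mu_t(\theta)f(s_i|\theta)/\ell_i(\theta;h_t)$. The outsider's rule is optimal for $\nu_i'(\theta)\propto\mu_t(\theta)f(s_i|\theta)$, so it loses at most $\|\nu_i-\nu_i'\|_1$. Each ratio $\ell_i(\theta;h_t)/\ell_i(\theta';h_t)$ lies in $[f_0,1/f_0]$. Hence $\nu_i\leq\mu_t/f_0^2$ and $\nu_i'\leq\mu_t/f_0$. Write
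\[
\nu_i(\theta)-\nu_i'(\theta)=\sum_{\theta'}\bigl(\nu_i(\theta)\nu_i'(\theta')-\nu_i'(\theta)\nu_i(\theta')\bigr),
\]
and use $|p-q|\leq\max(p,q)|\log(p/q)|$. This gives
\begin{equation}\label{eq:post}
\|\nu_i-\nu_i'\|_1\leq f_0^{-3}\sum_{\theta\neq\theta'}\mu_t(\theta)\mu_t(\theta')\left|\log\frac{\ell_i(\theta;h_t)}{\ell_i(\theta';h_t)}\right|.
\end{equation}

Fix $\theta\neq\theta'$. Let $q_{ik}$ and $q_{ik}'$ be the distributions of $y_{ik}$ given $h_k$ in these two states, and put
\[
d_{ik}^2=\sum_y\Bigl(\sqrt{q_{ik}(y)}-\sqrt{q_{ik}'(y)}\Bigr)^2,\qquad D_t=\sum_{k<t}\sum_i d_{ik}^2 .
\]
The logarithm in \eqref{eq:post} equals $\sum_{k<t}\log(q_{ik}(y_{ik})/q_{ik}'(y_{ik}))$. All these probabilities are at least $\epsilon$, so the $k$th term is at most $2d_{ik}/\sqrt\epsilon$ in absolute value. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
\sum_i\left|\log\frac{\ell_i(\theta;h_t)}{\ell_i(\theta';h_t)}\right|\leq 2\sqrt{NtD_t/\epsilon}.
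\end{equation}

Given the state and $h_k$, the records of period $k$ are independent. Bayes' rule therefore gives
\[
\E\Bigl[\sqrt{\mu_{k+1}(\theta)\mu_{k+1}(\theta')}\Bigm|h_k\Bigr]=\sqrt{\mu_k(\theta)\mu_k(\theta')}\prod_i(1-d_{ik}^2/2).
\]
So $\sqrt{\mu_t(\theta)\mu_t(\theta')}\,e^{D_t/2}$ is a supermartingale, and it starts at or below $1/2$. Since $\sqrt{D_t}\leq e^{D_t/2}$, we get $\E[\mu_t(\theta)\mu_t(\theta')\sqrt{D_t}]\leq1/2$. Combining this with \eqref{eq:post} and \eqref{eq:cs} proves the lemma.
\end{proof}

Let $\E^{(i)}$ denote expectation when player $i$ always follows the outsider's rule and the others follow $\sigma$.

\begin{lemma}\label{lem:influence}
For every $t$,
\[
\frac1N\sum_i\bigl|\E^{(i)}\phi(\theta,h_t,s_i)-\E\,\phi(\theta,h_t,s_i)\bigr|\leq\sqrt{\frac{|S|\,\epsilon^{-t}}{N}}.
\]
\end{lemma}

\begin{proof}
Let $L_i'$ be the likelihood of $i$'s records under the outsider's rule, and let $Z_i=L_i'(s_i;h_t)/L_i(s_i;h_t)$. Then $0\leq Z_i\leq\epsilon^{-t}$. Condition on the state and all signals. By \eqref{eq:factor}, $Z_i$ is the density of the distribution of $h_t$ when $i$ deviates. For $i\neq j$, $Z_iZ_j$ is the density when both deviate. So both have conditional mean $1$. The variables $Z_i-1$ are therefore conditionally orthogonal, with conditional second moments at most $\epsilon^{-t}$.

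For any signs $e_i$, it follows that
\begin{align*}
\sum_i e_i\,\E\bigl[(Z_i-1)\phi(\theta,h_t,s_i)\bigr]
&=\sum_{s\in S}\E\Bigl[\phi(\theta,h_t,s)\sum_i e_i\one\{s_i=s\}(Z_i-1)\Bigr]\\
&\leq\sum_{s\in S}\sqrt{N\,\Pp(s_1=s)\,\epsilon^{-t}}\ \leq\ \sqrt{|S|N\epsilon^{-t}}.
\end{align*}
Choose the signs to make each term on the left non-negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:myopic}]
The outsider's rule is not a profitable deviation, so
\[
R\leq(1-\delta)\sum_t\delta^t G_t,\qquad\text{where}\quad G_t=\frac1N\sum_i\bigl(\bar u_{it}-\E^{(i)}\phi(\theta,h_t,s_i)\bigr).
\]
We have $G_t\leq1$. Since $t\leq2^t\leq\epsilon^{-t}$, the two lemmas also give $G_t\leq K\sqrt{\epsilon^{-t}/N}$ for a constant $K$. For $t\leq c\log N$ this is at most $KN^{-1/4}$. The remaining periods have total weight at most $\delta^{c\log N}\leq N^{-c/H}$.
\end{proof}

\subsubsection{Efficiency}
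Small average regret does not by itself imply efficiency. A brief spell of non-myopic play could start a wrong herd, after which everyone is myopic forever. To rule this out we need regret to be small in period $0$ in particular. That period has weight only $1/H$, which accounts for the extra logarithm below.

\begin{theorem}\label{thm:efficient}
Suppose monitoring is $\epsilon$-noisy and myopic play is revealing. There are constants $C,K,c>0$ such that, if $N\geq(2H)^{CH}$, then in every equilibrium every player's payoff is at least $v^*-Ke^{-cN}$.
\end{theorem}

The condition holds whenever $H$ is at most a small constant times $\log N/\log\log N$. For the proof, let $\Delta=\min_{\theta\neq\theta'}\|Q_\theta-Q_{\theta'}\|_\infty$ and
\[
g=\min_s\ \min_{a\neq a^\circ(s)}\ \sum_\theta\pi(\theta)f(s|\theta)\bigl(u(a^\circ(s),\theta)-u(a,\theta)\bigr).
\]
Both are positive.

\begin{lemma}\label{lem:estimate}
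Suppose myopic play is revealing. If a profile has $\frac1N\sum_j r_{j0}\leq g\Delta/4$, then each player has a strategy that plays $a^\circ$ in period $0$ and earns at least $v^*-2|Y|e^{-N\Delta^2/8}$ against the others.
\end{lemma}

\begin{proof}
In every state, player $j$ departs from $a^\circ(s_j)$ in period $0$ with probability at most $r_{j0}/g$. Let player $i$ play $a^\circ(s_i)$. Given $\theta$, the period-$0$ records are independent, and the mean of their empirical distribution is within $\Delta/4$ of $Q_\theta$ in each coordinate. By Hoeffding's inequality, the empirical distribution is at distance less than $\Delta/2$ from $Q_\theta$, except with probability $2|Y|e^{-N\Delta^2/8}$. From period $1$ on, let her play optimally for the state whose distribution $Q$ is nearest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:efficient}]
Regret is non-negative in every period, so $\frac1N\sum_jr_{j0}\leq HR$. By Theorem~\ref{thm:myopic}, this is at most $g\Delta/4$ when $N\geq(2H)^{CH}$ and $C$ is large enough. Each player's equilibrium payoff is at least what Lemma~\ref{lem:estimate} offers her.
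\end{proof}

\subsection{Arbitrary Patience}
We now turn to the binary game, with any signal distribution, and drop the restriction on the horizon. The argument rests on a different observation. Before the state is revealed, most players' actions must be nearly independent of their signals, or they would reveal it. Afterwards, signals are of no use. So a typical player's signal is almost worthless to her, and all of her types do almost equally well by following one common plan. But that plan must satisfy her most confident types, who can do well on their own.

\begin{theorem}\label{thm:floor}
Fix a binary game with any $F$ and any $\epsilon\in[0,1/2)$. For every $\eta>0$ there are $N_0$ and $H_0$ such that, whenever $N\geq N_0$ and $H\geq H_0$, the average payoff in every equilibrium is at least $\vlow-\eta$. If signals are unbounded, it is at least $1-\eta$.
\end{theorem}

Fix an equilibrium $\sigma$. For $z\in[-1,1]$, let $U_i(z)$ be the best payoff available against $\sigma_{-i}$ to a player whose private expectation of $\theta$ is $z$. The payoff of any fixed plan is affine in $z$, so $U_i$ is convex. Constant plans show that $U_i(z)\geq(1+|z|)/2$. Player $i$'s equilibrium payoff is $\int U_i\,dF$, and the value of her signal is
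\[
\gamma_i=\int U_i\,dF-U_i(0)\geq0 .
\]

\begin{lemma}\label{lem:worthless}
For every $\zeta\in(0,1)$,
\[
\frac1N\sum_i\gamma_i\leq\frac1H+\frac{\sqrt2\,N^{-1/4}+e^{-(1-2\epsilon)^2\sqrt N/2}}{\zeta}+3F(|z|>1-\zeta).
\]
\end{lemma}

\begin{proof}
Let $\Pp^\circ$ be the distribution of play under $\sigma$ when all signals are drawn from $F$, independently of each other and of $\theta$. Let $\Pp_i$ be the distribution when only player $i$'s signal is drawn in this way. The true distribution $\Pp$ satisfies
\[
\frac{d\Pp}{d\Pp^\circ}=\prod_j(1+\theta z_j),\qquad\frac{d\Pp}{d\Pp_i}=1+\theta z_i .
\]
In particular, for any random variable $X$ with values in $[0,1]$,
\begin{equation}\label{eq:transfer}
\E_iX\leq\E X/\zeta+F(|z|>1-\zeta).
\end{equation}
Under $\Pp^\circ$, the private information of different players is independent given $h_t$. Define
\[
m_{jt}=\E^\circ[z_j|h_t],\qquad c_{jt}=\mathrm{Cov}^\circ(a_{jt},z_j|h_t).
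\]
The density of $(\theta,h_t)$ under $\Pp$, relative to $\Pp^\circ$, is then $\prod_j(1+\theta m_{jt})$. Let $\tau$ be the first period $t$ in which $\sum_j(m_{jt}^2+c_{jt}^2)\geq\sqrt N$, and let $\tau=\infty$ if there is none. When $\tau<\infty$, let $\hat\theta$ be a most likely state given $h_{\tau+1}$.

We first show that $\hat\theta$ is accurate. Under $\Pp^\circ$ and given $h_t$, the variable $m_{j,t+1}$ depends only on $y_{jt}$, so these variables are independent across $j$. Its mean is $m_{jt}$, and its covariance with $y_{jt}$ is $(1-2\epsilon)c_{jt}$. Hence its second moment is at least $(1-2\epsilon)^2(m_{jt}^2+c_{jt}^2)$. Bounding a minimum by a geometric mean, and using $\sqrt{1-x}\leq1-x/2$, we get
\begin{align*}
\Pp(\tau=t,\ \hat\theta\neq\theta)
&=\frac12\,\E^\circ\Bigl[\one\{\tau=t\}\min_{\vartheta=\pm1}\prod_j(1+\vartheta m_{j,t+1})\Bigr]\\
&\leq\E^\circ\Bigl[\one\{\tau=t\}\prod_j\sqrt{1-m_{j,t+1}^2}\Bigr]
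\ \leq\ \Pp^\circ(\tau=t)\,e^{-(1-2\epsilon)^2\sqrt N/2}.
\end{align*}
Summing over $t$ gives
\begin{equation}\label{eq:guess}
\Pp(\tau<\infty,\ \hat\theta\neq\theta)\leq e^{-(1-2\epsilon)^2\sqrt N/2}.
\end{equation}

Now consider the following plan for an uninformed player $i$. She draws a fictitious signal from $F$, follows $\sigma_i$ through period $\tau$, and plays $\hat\theta$ afterwards. Through period $\tau$, play is distributed according to $\Pp_i$. Her probability of a mistake in period $t$ is thus at most
\[
\Pp_i(t<\tau,\ a_{it}\neq\theta)+\Pp_i(\tau=t)+\Pp_i(\tau<\infty,\ \hat\theta\neq\theta).
\]
In equilibrium, the probability of a mistake is at least $\Pp(t<\tau,\ a_{it}\neq\theta)$.

Under $\Pp_i$ and given $(\theta,h_t)$, the pair $(z_i,a_{it})$ has the same distribution as under $\Pp^\circ$ given $h_t$. Since $\one\{a\neq\theta\}=(1-a\theta)/2$,
\begin{align*}
\Pp_i(t<\tau,\ a_{it}\neq\theta)-\Pp(t<\tau,\ a_{it}\neq\theta)
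&=\tfrac12\,\E_i\bigl[\one\{t<\tau\}(a_{it}z_i-\theta z_i)\bigr]\\
&\leq\E_i\bigl[\one\{t<\tau\}(|m_{it}|+|c_{it}|)\bigr].
\end{align*}
The last integrand is at most $2$. By the definition of $\tau$ and Cauchy--Schwarz, its average over $i$ is at most $\sqrt2N^{-1/4}$ at every history. Apply \eqref{eq:transfer} to half of this integrand and to the event in \eqref{eq:guess}, and take discounted averages. The terms $\Pp_i(\tau=t)$ contribute at most $1-\delta=1/H$. As the plan earns at most $U_i(0)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:floor}]
Choose $\alpha'\in(0,\alpha)$ and $\beta'\in(0,\beta)$ with
\[
\frac12+\frac{\alpha'\beta'}{\alpha'+\beta'}\geq\vlow-\frac\eta2 .
\]
Let $p=\min\{F(z\leq-\alpha'),F(z\geq\beta')\}$, which is positive. Let $T_i$ be a supporting line to $U_i$ at $0$. The function $U_i-T_i$ is non-negative, and it is non-decreasing as we move away from $0$ in either direction. Its integral is $\gamma_i$, because $F$ has mean zero. So it is at most $\gamma_i/p$ at both $-\alpha'$ and $\beta'$. Therefore
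\[
U_i(0)=\frac{\beta'T_i(-\alpha')+\alpha'T_i(\beta')}{\alpha'+\beta'}\geq\frac12+\frac{\alpha'\beta'}{\alpha'+\beta'}-\frac{\gamma_i}{p}.
\]
Player $i$'s payoff is at least $U_i(0)$. In Lemma~\ref{lem:worthless}, choose $\zeta$ small, and then $N_0$ and $H_0$ large, so that the average of the $\gamma_i$ is at most $p\eta/2$.
\end{proof}

\section{Examples and Matching Equilibria}\label{sec:examples}

It remains to show that these bounds cannot be much improved. Under noisy monitoring, it is not obvious that delay can be sustained among many players at all. Every period produces about $\epsilon N$ false records, so a collective punishment cannot follow each one. Nor is there an inefficient static equilibrium to fall back on, since myopic play is revealing.

Our construction gives each player an account of how often she is to play each action. A false record changes her account, and this exactly cancels the gain from a deviation for all of her types. The date at which information is released is adjusted so as to keep all $N$ accounts within bounds. This turns out to need only a horizon of order $\log N$.

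\begin{theorem}\label{thm:bad}
Fix a binary game with $\epsilon\in(0,1/2)$ in which $F$ has finite support not containing $0$. There is a constant $c>0$ with the following property. For every $v\in(\vlow,1)$ and $\eta>0$, there are $C$ and $N_0$ such that, if
\[
N\geq N_0\qquad\text{and}\qquad C\log N\leq H\leq e^{cN},
\]
then some equilibrium with public randomization gives every player a payoff within $\eta$ of $v$. The average regret of these equilibria is bounded away from zero, uniformly in $N$ and $H$.
\end{theorem}

We give the proof in the appendix. Theorems~\ref{thm:efficient}, \ref{thm:floor} and \ref{thm:bad} together identify the worst equilibrium in two regimes.

\begin{corollary}\label{cor:regimes}
In the setting of Theorem~\ref{thm:bad}, let $N$ and $H$ both tend to infinity. The infimum of average equilibrium payoffs converges to $1$ if $H\log H=o(\log N)$. It converges to $\vlow$ if $\log N=o(H)$ and $\log H=o(N)$.
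\end{corollary}

\subsection{Binary Signals}
Suppose each signal equals the state with probability $q\in(1/2,1)$. Then $\alpha=\beta=2q-1$ and $\vlow=q$, the payoff of a player who observes nobody. By Corollary~\ref{cor:regimes}, social learning can be almost worthless when $H$ is large compared to $\log N$. But for any fixed $\delta$ and any positive noise, all equilibrium payoffs converge to the first best as $N$ grows. So a folk theorem that is uniform in $N$ cannot hold under noisy monitoring.

\subsection{Rare Strong Signals}
Suppose a signal has accuracy $0.51$ with probability $0.99$ and accuracy $0.9$ otherwise, and a player knows which kind she has. Alone, she earns about $0.514$. Yet $\vlow=0.9$. In a large, patient population, the average player does essentially as well as if she had the strong signal, in every equilibrium. This holds even if actions are observed perfectly.

\subsection{Gaussian Signals}
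Suppose $s_i$ is $\theta$ plus Gaussian noise of any fixed variance. Signals are then unbounded. By Theorem~\ref{thm:floor}, the average payoff tends to $1$ along every sequence of equilibria with $N,H\to\infty$. In this case neither patience nor perfect monitoring allows the players to sustain a costly delay.

\section{Conclusions and Open Questions}

Strategic threats can stop a large group from using its information, but only under particular conditions. If actions are recorded with noise, the players' horizon must grow at least almost logarithmically with their number. In the binary game, signals must also be bounded, and the possible loss is governed by the strongest signals rather than the typical ones.

Several questions remain. We do not know whether inefficient equilibria exist for horizons between $\log N/\log\log N$ and $\log N$. By Theorem~\ref{thm:myopic}, such equilibria would have vanishing regret when $H=o(\log N)$, so they would have to rely on a brief departure from myopic play. We also do not know the analogue of $\vlow$ with more than two states, where information can be released about some states and withheld about others. Finally, Lemma~\ref{lem:influence} uses the fact that everyone learns from the same records. When players observe different neighbors, information can be withheld from a single player, and a different argument would be needed.

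\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Abreu, D., D. Pearce, and E. Stacchetti (1990): ``Toward a Theory of Discounted Repeated Games with Imperfect Monitoring,'' \emph{Econometrica}, 58.
\item Al-Najjar, N., and R. Smorodinsky (2000): ``Pivotal Players and the Characterization of Influence,'' \emph{Journal of Economic Theory}, 92.
\item Al-Najjar, N., and R. Smorodinsky (2001): ``Large Nonanonymous Repeated Games,'' \emph{Games and Economic Behavior}, 37.
\item Bikhchandani, S., D. Hirshleifer, O. Tamuz, and I. Welch (2024): ``Information Cascades and Social Learning,'' \emph{Journal of Economic Literature}, 62; arXiv:2105.11044.
\item Fudenberg, D., D. Levine, and E. Maskin (1994): ``The Folk Theorem with Imperfect Public Information,'' \emph{Econometrica}, 62.
\item Fudenberg, D., D. Levine, and W. Pesendorfer (1998): ``When Are Nonanonymous Players Negligible?'' \emph{Journal of Economic Theory}, 79.
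\item Gale, D., and S. Kariv (2003): ``Bayesian Learning in Social Networks,'' \emph{Games and Economic Behavior}, 45.
\item Glicksberg, I. (1952): ``A Further Generalization of the Kakutani Fixed Point Theorem, with Application to Nash Equilibrium Points,'' \emph{Proceedings of the American Mathematical Society}, 3.
\item Green, E. (1980): ``Noncooperative Price Taking in Large Dynamic Markets,'' \emph{Journal of Economic Theory}, 22.
\item Huang, W., P. Strack, and O. Tamuz (2024): ``Learning in Repeated Interactions on Networks,'' \emph{Econometrica}, 92.
\item Luo, D., and A. Wolitzky (2026): ``Folk Theorems for Social Learning,'' arXiv:2611.25280.
\item Mossel, E., M. Mueller-Frank, A. Sly, and O. Tamuz (2020): ``Social Learning Equilibria,'' \emph{Econometrica}, 88.
\item Mossel, E., A. Sly, and O. Tamuz (2015): ``Strategic Learning and the Topology of Social Networks,'' \emph{Econometrica}, 83.
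\item Pai, M., A. Roth, and J. Ullman (2014): ``An Anti-Folk Theorem for Large Repeated Games with Imperfect Monitoring,'' arXiv preprint.
\item Rosenberg, D., E. Solan, and N. Vieille (2009): ``Informational Externalities and Emergence of Consensus,'' \emph{Games and Economic Behavior}, 66.
\item Sabourian, H. (1990): ``Anonymous Repeated Games with a Large Number of Players and Random Outcomes,'' \emph{Journal of Economic Theory}, 51.
\item Smith, L., and P. S{\o}rensen (2000): ``Pathological Outcomes of Observational Learning,'' \emph{Econometrica}, 68.
\item Sugaya, T., and A. Wolitzky (2026): ``Repeated Games with Many Players,'' working paper, Stanford GSB and MIT.
\end{list}

\appendix
\section*{APPENDIX}

\begin{proof}[\textsc{Proof of Theorem~\ref{thm:bad}}]
We work with \emph{scores}, defined as twice the payoff minus one. A player of type $z$ who has learned nothing from others gets flow score $az$ from action $a$.

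\medskip\noindent\emph{Step 1: Constants.}
Let
\[
\underline w=\frac{2\alpha\beta}{\alpha+\beta}=2\vlow-1,\qquad\underline x=\frac{\beta-\alpha}{\alpha+\beta}.
\]
Then $\underline w-\alpha\underline x=\alpha$ and $\underline w+\beta\underline x=\beta$. Since $\alpha,\beta<1$, we also have $|\underline x|<1-\underline w$. Let $(w^*,x^*)$ be the point on the segment from $(\underline w,\underline x)$ to $(1,0)$ with $w^*=2v-1$. It satisfies
\[
0<w^*<1,\qquad w^*-\alpha x^*>\alpha,\qquad w^*+\beta x^*>\beta,\qquad|x^*|<1-w^*.
\]
We may therefore choose $\eta_0,r\in(0,\eta)$ and $\gamma\in(0,1)$ with two properties. First, the numbers
\[
\kappa(+1)=\frac{1-\eta_0}{\alpha},\qquad\kappa(-1)=\frac{1-\eta_0}{\beta}
\]
are both at least $1$. Second, whenever $|w-w^*|\leq r$, $|x-x^*|\leq r$ and $a=\pm1$,
\begin{equation}\label{eq:box}
\gamma\leq w\leq1-\gamma,\qquad\kappa(a)w-ax-1\geq\gamma,\qquad|x|\leq(1-\gamma)(1-w).
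\end{equation}
Let $\bar\kappa=\max_a\kappa(a)$ and $\rho=\min\{\gamma^2/8,\ \gamma/(1+\bar\kappa)\}$.

\medskip\noindent\emph{Step 2: An efficient equilibrium.}
Consider the game without public randomization in which each player must play $a^\circ(s_i)$ in period $0$. The sets of pure strategies are compact metric spaces, and payoffs are continuous because of discounting. Every such game has a mixed equilibrium (Glicksberg, 1952); call it $\sigma^*$. By Lemma~\ref{lem:estimate}, each player gets at least $v^*-4e^{-N\Delta^2/8}$ in $\sigma^*$.

A pure strategy that violates the constraint yields at most $v^*-g/H$. Take $c=\Delta^2/16$. For $H\leq e^{cN}$ and large $N$, it follows that $\sigma^*$ is an equilibrium of the unconstrained game. It remains one if public draws are added and ignored.

Let $V_i(z)\leq1$ be the score of type $z$ in $\sigma^*$. Since $v^*\geq1-1/H$, $H\geq C\log N$, and there are finitely many types, $V_i(z)\geq1-\eta_0$ for all $i$ and $z$ when $N$ is large. As $z\in[-\alpha,\beta]$, this gives
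\begin{equation}\label{eq:slack}
V_i(z)+a\,\kappa(a)\,z\geq0\qquad\text{for }a=\pm1.
\end{equation}

\medskip\noindent\emph{Step 3: Promises.}
Play begins in a \emph{silent phase}, in which actions do not depend on signals. At a random date, the \emph{release}, the players start $\sigma^*$ afresh and ignore the past. The silent phase is governed by a public vector $\xi=(w,x_1,\ldots,x_N)$, with coordinates numbered $0,\ldots,N$. This vector promises type $z$ of player $i$ the score
\[
J_{i,z}(\xi)=wV_i(z)+zx_i.
\]
Let $e_0,\ldots,e_N$ be the unit vectors. Release corresponds to $\xi=e_0$. One period of silent play of the profile $a$ corresponds to the vector $(0,a)$.

Let $\xi^*=(w^*,x^*,\ldots,x^*)$ and $B=\log(4(N+1))/r$, and define
\[
\Psi(\xi)=\sum_{k=0}^N\cosh\bigl(B(\xi_k-\xi_k^*)\bigr),\qquad W=\{\xi:\Psi(\xi)\leq2(N+1)\}.
\]
The set $W$ is compact and convex. Its points satisfy $\|\xi-\xi^*\|_\infty\leq r$, so \eqref{eq:box} holds for each pair $(w,x_i)$, and $e_0\notin W$. Since $|\sinh|\geq\cosh-1$, on the boundary of $W$ we have
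\begin{equation}\label{eq:grad}
\|\nabla\Psi\|_1\geq B\Psi/2.
\end{equation}

At a boundary point $\xi$, let $n=\nabla\Psi(\xi)/\|\nabla\Psi(\xi)\|_1$. Call $\xi$ \emph{active} if $n\cdot(e_0-\xi)\leq0$. Every $\xi'\in W$ is a convex combination of $e_0$ and an active point, namely the last point of $W$ on the ray from $e_0$ through $\xi'$. A public lottery between release and that point therefore delivers $\xi'$. So it suffices to specify play at active points.

\medskip\noindent\emph{Step 4: Actions.}
Fix an active $\xi$. Let $P=\sum_{i\geq1}|n_i|=1-|n_0|$, and let $\varsigma_i$ be the sign of $n_i$, taken to be $+1$ if $n_i=0$. For a profile $a$, define
\[
p(a)=e_0+\sum_{i\geq1}a_i\kappa(a_i)e_i .
\]
We choose $a$ so that the numbers $\lambda_i=2a_in_i/(n\cdot p(a))$ satisfy
\begin{equation}\label{eq:choice}
\lambda_i\geq0,\qquad\sum_i\lambda_i\leq2/\rho,\qquad\text{and}\qquad n\cdot\bigl(\xi-(0,a)\bigr)\leq-\rho.
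\end{equation}
There are two cases, depending on $n\cdot p(\varsigma)=n_0+\sum_{i\geq1}|n_i|\kappa(\varsigma_i)$.

\emph{Case 1: $n\cdot p(\varsigma)\geq\rho$.} Take $a=\varsigma$. The first two claims are immediate. Because $\xi$ is active,
\[
n_0(1-w)\leq\sum_{i\geq1}n_ix_i\leq(1-\gamma)(1-w)P.
\]
Hence $n_0\leq(1-\gamma)P$, and so $n\cdot\xi\leq(1-\gamma)P$. This gives $n\cdot(\xi-(0,a))\leq-\gamma P$. If $n_0\geq0$, then $n_0\leq P$ gives $P\geq1/2$. If $n_0<0$, the case assumption gives $\bar\kappa P\geq1-P$. Either way $P\geq1/(1+\bar\kappa)$, which proves the third claim.

\emph{Case 2: $n\cdot p(\varsigma)<\rho$.} Since $\kappa\geq1$ and $\rho<1$, this forces $n_0<0$. Take $a=-\varsigma$. Then $n\cdot p(a)\leq-|n_0|-P=-1$, and the first two claims follow. We must bound
\[
n\cdot\bigl(\xi-(0,a)\bigr)=n_0w+\sum_{i\geq1}n_ix_i+P.
\]
If $P\leq\gamma/4$, this is at most $-(1-P)\gamma+2P\leq-\gamma/4\leq-\rho$. Otherwise, the case assumption and \eqref{eq:box} bound it by
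\[
\rho-\sum_{i\geq1}|n_i|\bigl(\kappa(\varsigma_i)w-\varsigma_ix_i-1\bigr)\leq\rho-\gamma P\leq\rho-\gamma^2/4\leq-\rho.
\]

\medskip\noindent\emph{Step 5: Transitions.}
For each player $i$, let
\[
d^i=-2a_ie_i+\lambda_i\,p(a),\qquad\chi_i=\frac{a_iy_i-(1-2\epsilon)}{2(1-2\epsilon)}.
\]
By the choice of $\lambda_i$, $n\cdot d^i=0$. The variable $\chi_i$ has mean $0$ if $i$ plays $a_i$ and mean $-1$ otherwise, and $|\chi_i|\leq1/(1-2\epsilon)$. After the records $y$, the promise becomes
\[
\xi'=\xi+\frac{1-\delta}{\delta}\,D,\qquad\text{where}\quad D=\xi-(0,a)+\sum_i\chi_id^i .
\]

We check that $\xi'\in W$ for every $y$. By \eqref{eq:choice}, $n\cdot D\leq-\rho$ and
\[
\|D\|_\infty\leq\Lambda:=2+\frac{2+2\bar\kappa/\rho}{1-2\epsilon}.
\]
Note that $\Lambda$ does not depend on $N$. Put $\omega=B(1-\delta)/\delta=B/(H-1)$. If $H\geq C\log N$ with $C$ large, then $\omega\Lambda^2\leq\rho/2$, and in particular $\omega\Lambda\leq1/2$. For $|k|\leq1/2$ we have $\cosh(x+k)\leq\cosh x+k\sinh x+k^2\cosh x$. Together with \eqref{eq:grad}, this gives
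\[
\Psi(\xi')\leq\Psi(\xi)\bigl(1-\omega\rho/2+\omega^2\Lambda^2\bigr)\leq\Psi(\xi).
\]
So $\xi'\in W$, and it is delivered by the lottery of Step 3.

\medskip\noindent\emph{Step 6: Incentives.}
In the silent phase, the other players' actions depend only on the public history. So player $i$ learns nothing about the state or their signals, even if she deviates. At release, her best continuation score is therefore $V_i(z)=J_{i,z}(e_0)$.

The function $J_{i,z}$ is linear. If she plays $a_i$, then $(1-\delta)(0,a)+\delta\,\E\xi'=\xi$, so
\[
(1-\delta)a_iz+\delta\,\E J_{i,z}(\xi')=J_{i,z}(\xi).
\]
If she plays $-a_i$ instead, the flow term falls by $2(1-\delta)a_iz$, and the continuation term falls by $(1-\delta)J_{i,z}(d^i)$. Her total loss is
\[
(1-\delta)\bigl(2a_iz+J_{i,z}(d^i)\bigr)=(1-\delta)\,\lambda_i\bigl(V_i(z)+a_i\kappa(a_i)z\bigr),
\]
which is non-negative by \eqref{eq:slack}. Thus the bounded function $J_{i,z}$ solves her Bellman equation, and the prescribed action attains the maximum. The profile is an equilibrium, and it delivers the promised scores.

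Start play at any active point. Since $F$ has mean zero, player $i$'s ex ante score is $w\int V_i\,dF$. This is within $r+\eta_0$ of $w^*$, so her payoff is within $\eta$ of $v$. Finally, the recursion for the coordinate $w$ shows that the silent phase has expected discounted weight $1-w\geq\gamma$. In each silent period, a player's regret is $\frac12\int|z|\,dF$. Hence $R\geq\frac\gamma2\int|z|\,dF>0$.
\end{proof}

\end{document}
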